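\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\hat{\mathbb C}}
\newcommand{\RP}{\mathbb R\mathrm P}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\ph}{ph}

\title{The Schwarzian octahedron recurrence and its geometric systems:
short proofs by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affolter, de Tili\`ere and Melotti showed that nine geometric systems, ranging
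from Miquel dynamics to the short diagonal hyperplane map, are solved by ratios
of oriented dimer partition functions on Aztec diamonds, and that all nine have
the Devron property. Their proof rests on a companion paper about the
combinatorics of the dSKP equation. We give a short proof of both assertions,
including the positions of the singularities, which uses no result of either
paper. We read a solution of dSKP as the edge directions of a Laplace sequence
of planar nets. The dimer formula then comes from Cramer's rule, and the Devron
property from counting dimensions.
\end{abstract}

\noindent\textbf{Keywords:} dSKP equation, Devron property, Laplace transform,
dimer model, pentagram map.

\section{Introduction}

Let $\mathcal L=\{(i,j,k)\in\Z^3: i+j+k\text{ even}\}$. Every point
$p\in\Z^3\setminus\mathcal L$ is the centre of an octahedron with vertices
$p\pm e_1,p\pm e_2,p\pm e_3$. A function $x$ from $\mathcal L$ to
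$\hC=\C\cup\{\infty\}$ solves the \emph{dSKP recurrence} if its values
$x_q=x(p+q)$ on each octahedron obey
\begin{equation}\label{eq:dskp}
\frac{(x_{-e_3}-x_{e_2})(x_{-e_1}-x_{e_3})(x_{-e_2}-x_{e_1})}
{(x_{e_2}-x_{-e_1})(x_{e_3}-x_{-e_2})(x_{e_1}-x_{-e_3})}=-1 .
\end{equation}
The layers $k=0,1$ carry the \emph{initial data} $a_{i,j}=x(i,j,k)$, where
$k\in\{0,1\}$ has the parity of $i+j$. The higher layers are computed from them
one at a time.

Affolter, de Tili\`ere and Melotti \cite{II} related this recurrence to nine
geometric systems, and used the relation for two purposes. The first is to solve
the systems explicitly. The second is to establish Glick's \emph{Devron
property} \cite{Gli}: closed data on which the dynamics $T$ cannot be run
backwards degenerate again after finitely many forward steps. Their main result
is stated system by system, and can be summarized as follows.

\begin{theorem}[\cite{II}]\label{thm:main}
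The following holds for each of the nine systems of Table~\ref{tab}.
\begin{enumerate}
\item For generic initial data, every iterate is the ratio function $Y$ of
oriented dimers on an Aztec diamond, with face weights read off from the initial
data.
\item Each singularity in the table recurs after the stated number of steps, at
the stated position when one is given.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
System & Steps & Position & In \cite{II} & Here\\ \hline
Miquel dynamics & $m-1$ & & 3.7 & \ref{thm:miquel}\\
P-nets & $m-1$, $m-2$ & harmonic mean & 4.4, 4.5 & \ref{thm:pnet}\\
Integrable cross-ratio maps & $2m-2$ & $S/M$, see \eqref{eq:SM} & 5.7 & \ref{thm:cr}\\
Discrete holomorphic functions & $2m-2$, $2m-3$, $2m-4$ & harmonic mean & 6.11, 6.12 & \ref{cor:dhol}\\
Orthogonal circle patterns & $m-2$ & harmonic mean & 6.18 & \ref{cor:ocp}\\
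Polygon recutting & $m-1$ & & 7.7 & \ref{cor:recut}\\
Circle intersection dynamics & $m-1$, $2m-4$ & & 8.4, 8.5 & \ref{thm:cid}\\
(Corrugated) pentagram map & $m-1$ & centre of mass & 9.5, 9.12 & \ref{thm:pent}(i)\\
 & $2m-4$ & & 9.6 & \ref{thm:pent}(ii)\\
Short diagonal hyperplane map & $m-3$ & & 10.4 & \ref{thm:short}\\ \hline
\end{tabular}
\caption{The singularity results. Several step counts refer to several kinds of
initial data. Numbers refer to the version of \cite{II} dated March 2024.}
\label{tab}
\end{table}

The precise statements are in the body of the paper. For instance, if an
$m$-closed P-net has $p_{i,0}=0$ for all $i$, then every $p_{i,m}$ equals the
harmonic mean of the $p_{i,1}$.

The proof in \cite{II} imports its main tools from the companion paper \cite{I}.
There the dimer formula is obtained by extending Speyer's treatment of the
octahedron recurrence. The singularity theorems are then extracted from that
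formula, through expansions over trees and forests and through the kernel of an
operator on the Aztec diamond. For cross-ratio maps, \cite{II} needs in addition
a closed B\"acklund partner, the dual map, and a basis of a kernel on a cylinder.

We prove Theorem~\ref{thm:main} without these tools. View each value of $x$ as a
direction in $\C^2$, and draw a square grid whose edges have the directions found
in two consecutive layers. The drawings form a vector space. Intersecting
opposite sides of each quadrilateral turns a drawing for one pair of layers into
a drawing for the next pair, with one column fewer. Two consequences follow.
\begin{itemize}
\item A drawing of the Aztec diamond shrinks to one edge, of direction
$x(i,j,k)$. Cramer's rule then gives the dimer formula
(Theorem~\ref{thm:explicit}).
\item A closed drawing shrinks to an $m$-gon. Each constant column of the initial
data provides an extra degree of freedom, and an $m$-gon has room for $m-1$ of
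these only if all its sides are parallel (Theorem~\ref{thm:devron}).
\end{itemize}
Cross-ratio maps and the short diagonal map reach dSKP only through an auxiliary
object. For their singularities it is shorter to count dimensions directly. The
count produces a polynomial solution of a linear problem, whose degree falls as
the dynamics runs. None of the singularity proofs uses dimers.

Let us say what is borrowed. The statements, and the formulas that turn each
system into a solution of dSKP, are those of \cite{II}. The matrices $K$ and
$[E\,|\,aE]$ of Section~\ref{sec:explicit} occur in \cite{I,II} up to
conventions; here the second one is tied to the recurrence directly. Discrete
Laplace transforms are studied in \cite{Dol}, and the links of dSKP with
Menelaus' theorem and with Laplace sequences are known \cite{KS,Aff23}. Affolter
and Fairley \cite[Section 8.3]{AF} deduce from \cite{I} that certain periodic
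Laplace sequences terminate, whereas we argue in the opposite direction. The
closest precursor of our dimension count is the method of Schwartz \cite{Sch} and
Yao \cite{Yao}, who lift polygons to a space of high dimension and show that the
lifts are in general position. The linear problems of Sections~\ref{sec:cr}
and~\ref{sec:short} are the Lax pair of \cite{NC} and the refactorization of
\cite{Izo}. Locating a point of collapse by a first-order expansion in the
spectral parameter is in the spirit of \cite{AI,Sti}.

Two results are quoted without proof, as they are in \cite{I,II}: Kasteleyn's
theorem, and the relation between the centres in Miquel's configuration
(Lemma~\ref{lem:miquel}). We take $m\ge2$ throughout, since a $1$-periodic row is
already constant.

\subsection*{Outline of the paper}
Section~\ref{sec:dskp} treats the dSKP recurrence.
Sections~\ref{sec:miquel}--\ref{sec:short} take the systems in the order of
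\cite{II}. In each we first reduce the system to dSKP. By
Theorem~\ref{thm:explicit} this proves part~1 of Theorem~\ref{thm:main}, with
layers $0$ and $1$ as the face weights. We then prove part~2.

\section{The dSKP recurrence}\label{sec:dskp}

\subsection{Nets and their Laplace transforms}

We identify $x\in\C$ with the line $\C(x,1)\subset\C^2$, and $\infty$ with
$\C(1,0)$. Equation~\eqref{eq:dskp} is projectively invariant, so in a local
computation we may assume that all values are finite. Clearing denominators turns
it into
\begin{equation}\label{eq:inv}
\det\bigl(1,\ x_{e_\nu}+x_{-e_\nu},\ x_{e_\nu}x_{-e_\nu}\bigr)_{\nu=1,2,3}=0 .
\end{equation}
It therefore depends only on the three unordered pairs of opposite values, which
are said to be \emph{in involution}.

Put $s=i-j$, $t=i+j$ and $x^k_{s,t}=x(i,j,k)$, so that $s\equiv t\equiv k$.
Congruences between integers are modulo $2$. The sequence
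$x^k_s=(x^k_{s,t})_t$ is a \emph{column}. Layer $k$ is \emph{regular} if
$x^k_{s,t}$ always differs from $x^k_{s+2,t}$ and from $x^k_{s,t+2}$.

The octahedron centred at $(s,t,k)$ has bottom $b=x^{k-1}_{s,t}$, top
$u=x^{k+1}_{s,t}$, left vertices $l_\pm=x^k_{s-1,t\pm1}$ and right vertices
$r_\pm=x^k_{s+1,t\pm1}$. Its opposite pairs are $\{b,u\}$, $\{l_+,r_-\}$ and
$\{l_-,r_+\}$. Written along the hexagon $b,r_+,l_+,u,l_-,r_-$,
Equation~\eqref{eq:dskp} reads
\begin{equation}\label{eq:theta}
\theta_+(l_+-u)=\theta_-(l_--u),\qquad
\theta_\pm=\frac{b-r_\pm}{l_\pm-r_\pm}.
\end{equation}
If layer $k$ is regular, this determines $u\in\hC$. Regularity is the condition
given in \cite[Remark~2.3]{I} for a step to be well defined, and it is how we
read the standing genericity assumption of \cite[Section~2]{II}.

\begin{definition}
Consider the square grid of points $(s,t)$ with $s\equiv k$ and $t\not\equiv k$
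in a rectangle or a vertical strip. A \emph{net of height $k$} is a map $F$ from
this grid to $\C^2$ such that, along all vertical and horizontal edges,
\[
F_{s,t+1}-F_{s,t-1}\in x^k_{s,t},\qquad F_{s+1,t}-F_{s-1,t}\in x^{k-1}_{s,t}.
\]
\end{definition}

Edges may have length zero, so nets form a vector space. The vertical edge with
midpoint $(s,t)$ lies on the affine line $\Lambda_{s,t}=F_{s,t\pm1}+x^k_{s,t}$.
If layer $k$ is regular, we define the \emph{Laplace transform} $F'$ at the
centres of the squares of the grid by
\[
F'_{s,t}=\Lambda_{s-1,t}\cap\Lambda_{s+1,t}.
\]
It depends linearly on $F$ and has one column fewer.

\begin{lemma}\label{lem:laplace}
Let $x$ solve dSKP, let layer $k$ be regular, and let $F$ be a net of height $k$
with at least two columns. Then $F'$ is a net of height $k+1$. If $F'=0$, then
$F$ vanishes at every vertex that lies on two vertical edges.
\end{lemma}

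\begin{proof}
Both points $F'_{s\pm1,t}$ lie on $\Lambda_{s,t}$, which is the horizontal
condition. For the vertical condition, put $A=F_{s-1,t}$, $B=F_{s+1,t}$ and
$U_\pm=F'_{s,t\pm1}$, and write $B-A=\rho\,(b,1)$. Since $U_\pm-A\in l_\pm$ and
$U_\pm-B\in r_\pm$, we have $U_\pm-A=\rho\,\theta_\pm(l_\pm,1)$. So
\eqref{eq:theta} gives $U_+-U_-\in u$.

If $F'=0$, every line $\Lambda_{s,t}$ passes through the origin. By regularity,
$F_{s,t}$ is the only point of $\Lambda_{s,t-1}\cap\Lambda_{s,t+1}$, so it is
zero.
\end{proof}

\subsection{Explicit solution}\label{sec:explicit}

Give the face $(i,j)$ of the square lattice the weight $a_{i,j}$. The \emph{Aztec
diamond} $A_n(i,j)$ consists of the edges and vertices of the faces at
$\ell^1$-distance less than $n$ from $(i,j)$. Let $\mathcal F$ be the set of faces
at distance at most $n$, and let $f(\vec e\,)$ be the face to the right of an
oriented edge $\vec e$. Fix a \emph{Kasteleyn orientation} $\varphi$: a
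skew-symmetric sign on oriented edges whose four white-to-black values around each
square have product $-1$. Following \cite{I,II}, set
\[
Z(a)=\sum_{\vec{\mathsf M}}\prod_{\vec e\in\vec{\mathsf M}}
\varphi_{\vec e}\,a_{f(\vec e\,)},\qquad
Y(A_n(i,j),a)=\Bigl(\prod_{f\in\mathcal F}a_f\Bigr)\frac{Z(a^{-1})}{Z(a)},
\]
where $\vec{\mathsf M}$ runs over the perfect matchings with an orientation chosen
on each edge.

For a black vertex $b$ and a white vertex $w$, let
$K(a)_{b,w}=a_{f(b,w)}-a_{f(w,b)}$ if they are adjacent, and $0$ otherwise.
Summing over orientations gives
$Z(a)=\sum_{\mathsf M}\prod_{bw\in\mathsf M}\varphi_{(b,w)}K(a)_{b,w}$.
Kasteleyn's theorem \cite{Kas} states that
$\operatorname{sgn}(\mathsf M)\prod_{bw\in\mathsf M}\varphi_{(b,w)}$ is the same
for all perfect matchings $\mathsf M$. Hence $Z(a)=\pm\det K(a)$, with a sign
independent of $a$.

\begin{theorem}\label{thm:explicit}
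Let $x$ solve dSKP with initial data in $\C\setminus\{0\}$, let $k\ge1$, and let
layers $1,\dots,k-1$ be regular. Then $x(i,j,k)=Y(A_{k-1}(i,j),a)$.
\end{theorem}

\begin{proof}
The case $k=1$ is the definition, so let $n=k-1\ge1$. Measure $s,t$ from the
central face. The diamond becomes the square $|s|,|t|\le n$. Its integer points
with $s\equiv t$ are the faces in $\mathcal F$, and the others are the vertices.
Call a vertex white if $s\equiv n$. There are $N=n(n+1)$ vertices of each colour,
and $|\mathcal F|=2N+1$.

Say that a net is \emph{pinned at} $\tau\in\C^2$ if it equals $0$ on its bottom
row and $\tau$ on its top row. Its Laplace transform is again pinned at $\tau$,
because the lowest lines $\Lambda_{s,t}$ all pass through $0$ and the highest ones
through $\tau$. Take a pinned net of height $1$ on $|s|\le n$, $|t|\le n+1$. Its
free vertices are the white vertices. After $n$ transforms a single vertical edge
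is left, so Lemma~\ref{lem:laplace} gives
\begin{equation}\label{eq:pin}
\tau\in x(i,j,k),\qquad\text{and the net is zero if }\tau=0 .
\end{equation}

Contract the top row and the bottom row of the grid to two poles. This yields a
connected plane graph whose edges correspond to $\mathcal F$ and whose bounded
faces correspond to the black vertices. For a function $q$ on the white vertices,
extended by $0$ to the poles, let $Eq\in\C^{\mathcal F}$ list its increments along
the edges, taken rightwards or upwards. Let $e$ list the increments of the
indicator of the top pole, and view $a$ as a diagonal matrix. Then $F=(p,q)$ is a
net pinned at $\tau=(\tau_1,\tau_2)$ exactly when
\[
Ep+\tau_1e=a\,(Eq+\tau_2e).
\]
By \eqref{eq:pin}, the $2N$ columns of $[E\,|\,aE]$ are independent. So such a net
exists if and only if $\tau_1\Delta(a)=\tau_2\Delta'(a)$, where
\[
\Delta(a)=\det[E\,|\,e\,|\,aE],\qquad \Delta'(a)=\det[E\,|\,ae\,|\,aE].
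\]
Every such $\tau$ lies on the line $x(i,j,k)$. Hence the two determinants are not
both zero, and $x(i,j,k)=\Delta'(a)/\Delta(a)$. In $\Delta'$, divide row $f$ by
$a_f$ and exchange the two outer blocks. As $N$ is even, we get
$\Delta'(a)=\Delta(a^{-1})\prod_f a_f$.

It remains to show that $\det K(a)=c\,\Delta(a)$ with $c\ne0$ independent of $a$.
Let $C:\C^{\mathcal F}\to\C^N$ compute the counterclockwise circulation around
each black vertex. On a plane graph, the vectors without circulation are the
increments of functions. So the columns of $[E\,|\,e]$ form a basis of $\ker C$.
If $R$ is a left inverse of $[E\,|\,e]$, then the square matrix $\binom RC$ is
invertible and
\[
\binom RC\,[E\,|\,e\,|\,aE]=\begin{pmatrix}I&*\\0&CaE\end{pmatrix}.
\]
The circuit around $b$ enters a neighbour $w$ along the edge $f(b,w)$ and leaves
it along $f(w,b)$. Thus $CaE=K(a)$, and $c=\det\binom RC$.
\end{proof}

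\subsection{Singularities}

A solution is \emph{$m$-periodic} if $x^k_{s,t+2m}=x^k_{s,t}$, so that each column
has $m$ entries per period.

\begin{theorem}\label{thm:devron}
Let $x$ be an $m$-periodic solution whose layers $1,\dots,k-1$ are regular.
\begin{enumerate}
\item[(i)] Let $s_0\equiv k$. If $m-1$ of the columns $x^0_s$ with
$|s-s_0|\le k-2$ are constant, then the column $x^k_{s_0}$ is constant.
\item[(ii)] Suppose that layer $0$ is identically $\infty$, and that the columns
of layer $1$ are finite and all have mean $\mu$. If $k=m$, then layer $k$ is
identically $\mu$.
\item[(iii)] Statement (ii) holds with $k=m-1$ if, in addition, $m$ is even and
each column of layer $1$ has alternating sum zero over a period.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that a net on a strip has \emph{period} $\tau$ if $F_{s,t+2m}=F_{s,t}+\tau$,
and is \emph{closed} if $\tau=0$. On a strip, the Laplace transform is injective
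and preserves the period. Let $V$ be the space of closed nets of height $1$ on the
strip $|s-s_0|\le k-1$. Applying $k-1$ transforms embeds $V$ into the space of
closed $m$-gons in $\C^2$ whose sides have the directions $x^k_{s_0,t}$. Such a
polygon is given by one vertex and $m$ side lengths, subject to closing up. Unless
all the directions agree, closing up imposes two independent conditions, which
leaves dimension $m$. Therefore
\begin{equation}\label{eq:count}
\dim V\ge m+1\quad\Longrightarrow\quad x^k_{s_0}\text{ is constant.}
\end{equation}

(i) Suppose the column $x^0_s$ is constant, equal to the line spanned by a vector
$d$. The map equal to $0$ left of $s$ and to $d$ right of $s$ is a closed net.
These $m-1$ nets and the constant nets span a space of dimension $m+1$, so
\eqref{eq:count} applies.

(ii) By (i), each column of layer $m$ is constant. Define $F$ by $F_{s,0}=0$ and
$F_{s,t+1}-F_{s,t-1}=(x^1_{s,t},1)$. Its second coordinate does not depend on $s$,
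so its horizontal edges have direction $\infty$. Thus $F$ is a net, of period
$m(\mu,1)$. After $k-1$ transforms this period is a sum of sides that all lie on
the line $x^k_{s_0}$. That line is therefore $\mu$.

(iii) Use the increments $(-1)^{(t-1)/2}(x^1_{s,t},1)$ instead. This gives a
closed net with nonzero vertical edges, so it is independent of the nets in (i).
It makes up for the missing constant column, and \eqref{eq:count} applies with
$k=m-1$. The value is found as in (ii).
\end{proof}

\begin{remark}
If every $p$-th column of layer $0$ is constant, (i) applies with $k=(m-2)p+2$.
This is the $(m,p)$-Devron theorem \cite[Theorem 1.6]{I}. The proof shows that the
constant columns need not be evenly spaced.
\end{remark}

\section{Miquel dynamics}\label{sec:miquel}

A \emph{circle pattern} places a point at each vertex of the square lattice, and
at each face $(i,j)$ a circle through the four surrounding points. The four
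neighbours of a circle meet consecutively in four further points, which are
concyclic by Miquel's theorem. A \emph{move} replaces the circle by this new one.
The dynamics $T$ moves all circles with $i+j$ even, then all those with $i+j$ odd,
and so on.

\begin{lemma}[\cite{Aff21,KLRR}]\label{lem:miquel}
In a move at $(i,j)$, the following three pairs are in involution: the old and new
centres at $(i,j)$, the centres at $(i\pm1,j)$, and the centres at $(i,j\pm1)$.
\end{lemma}

So the initial centres, followed by the centres $x(i,j,k)$ created at step $k-1$,
solve dSKP. Diagonally adjacent circles share a point, so they are equal as soon
as their centres are. A step needs the diagonally adjacent circles that it keeps
to be distinct, which is regularity. A \emph{Dodgson pattern} is one in which all
circles of one parity coincide.

\begin{theorem}\label{thm:miquel}
Take a pattern invariant under the shifts $(m,m)$ and $(m,-m)$ whose even circles
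coincide. If $T$ can be applied $m-1$ times, the result is a Dodgson pattern: its
circles with $i+j\equiv m$ coincide.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:devron}(i), $x^m_{s,t}$ does not depend on $t$. Exchanging $s$
and $t$ shows that it does not depend on $s$. The centres coincide, hence so do
the circles.
\end{proof}

\section{P-nets}

A \emph{P-net} is a map $p:\Z^2\to\hC$ such that
\[
\frac1{p_{i+1,k}-p_{i,k}}+\frac1{p_{i-1,k}-p_{i,k}}
=\frac1{p_{i,k+1}-p_{i,k}}+\frac1{p_{i,k-1}-p_{i,k}} .
\]
The step $T$ computes row $k+1$ from rows $k-1$ and $k$, and needs each $p_{i,k}$
to differ from its neighbours. Translating $p_{i,k}$ to $0$ shows that this
equation is \eqref{eq:inv} for the pairs $\{p_{i\pm1,k}\}$, $\{p_{i,k},p_{i,k}\}$
and $\{p_{i,k\pm1}\}$. Thus $x(i,j,k)=p_{i,k}$ solves dSKP.

\begin{theorem}\label{thm:pnet}
Let $p$ be a P-net with $p_{i+m,k}=p_{i,k}$ and $p_{i,0}=0$ for all $i,k$. Let
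$n=m$; if $m$ is even and $\sum_{i=0}^{m-1}(-1)^i/p_{i,1}=0$, let $n=m-1$ instead.
If $T$ can be applied $n-1$ times, then for all $i$
\[
p_{i,n}=\Bigl(\frac1m\sum_{\ell=0}^{m-1}\frac1{p_{\ell,1}}\Bigr)^{-1}.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:devron}(ii) or (iii) to $1/x$. Each column of its layer $1$
is a shift of the sequence $(1/p_{i,1})_i$.
\end{proof}

\section{Integrable cross-ratio maps and B\"acklund pairs}\label{sec:cr}

\subsection{Definitions and explicit solution}

Label the edge of $\Z^2$ from $(i,j)$ to $(i+1,j)$ by $\alpha_i\ne0$, and the edge
from $(i,j)$ to $(i,j+1)$ by $\beta_j\ne0$. Name the corners of a square
$b=(i,j)$, $r=(i+1,j)$, $u=(i+1,j+1)$ and $l=(i,j+1)$. An \emph{integrable
cross-ratio map} is a map $z:\Z^2\to\hC$, with distinct values at adjacent
vertices, such that on every square
\begin{equation}\label{eq:cr}
\cro(z_b,z_r,z_u,z_l):=\frac{(z_b-z_r)(z_u-z_l)}{(z_r-z_u)(z_l-z_b)}
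=\frac{\alpha_i}{\beta_j}.
\end{equation}
Write $\tilde z_{i-j,i+j}=z_{i,j}$, and call $\tilde z_k=(\tilde z_{t,k})_t$
\emph{row} $k$. The step $T$ computes $z_u$ from $z_b,z_l,z_r$, and needs
$z_l\ne z_r$. So $T$ can be applied $n-1$ times to rows $0,1$ when consecutive
entries are distinct in each of the rows $1,\dots,n-1$.

Two such maps $z,w$ with the same labels form a \emph{B\"acklund pair} with
parameter $\gamma$ if $\cro(z_v,z_{v'},w_{v'},w_v)=\xi/\gamma$ for every edge $vv'$
of label $\xi$. In that case
\[
\cro(z_b,z_r,w_r,w_b)=\cro(z_b,z_l,w_l,w_b)\,\cro(w_b,w_r,w_u,w_l).
\]
The value $w_b$ cancels from this identity. What remains is \eqref{eq:dskp} along
the hexagon $z_b,z_r,w_r,w_u,w_l,z_l$. So $\{z_b,w_u\}$, $\{z_r,w_l\}$ and
$\{z_l,w_r\}$ are in involution, and the same holds with $z$ and $w$ exchanged.
This says that
\begin{equation}\label{eq:backlund}
x^k_{s,t}=\begin{cases}\tilde z_{t,k}&\text{if }s+k\in4\Z,\\
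\tilde w_{t,k}&\text{if }s+k\in4\Z+2\end{cases}
\end{equation}
solves dSKP.

\subsection{Singularities}

When $z_v\neq z_{v'}$, let $P_{v'v}$ be the projection of $\C^2$ onto the line
$z_{v'}$ along the line $z_v$. For an edge $vv'$ of label $\xi$, put
$L_{v'v}(\lambda)=I-\lambda\xi P_{v'v}$.

\begin{definition}
A \emph{wave function} is a family of nonzero polynomial vectors
$\phi_v\in\C^2[\lambda]$ such that $\phi_{v'}=L_{v'v}\phi_v$ whenever $v'$ is a
neighbour of $v$ in the row below. Write $\phi_v=fd+gd'$, where $d$ spans $z_v$
and $d,d'$ is a basis of $\C^2$. The \emph{weight} at $v$ is
$\max(2\deg f,\,2\deg g+1)$. It does not depend on the choice of $d,d'$.
\end{definition}

Since $L_{v'v}(0)=I$, the vector $\phi(0):=\phi_v(0)$ is the same at all vertices.

\begin{lemma}\label{lem:wave}
A wave function on rows $0$ and $1$ extends to every row that $T$ produces, and
its weight drops by one from each row to the next. If the weight on row $0$ is at
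most $n$ and $T$ can be applied $n-1$ times, then that weight is exactly $n$, and
row $n$ is constant, equal to the line spanned by $\phi(0)$.
\end{lemma}

\begin{proof}
On a square with labels $\alpha,\beta$ we have $L_{bl}L_{lu}=L_{br}L_{ru}$. Indeed,
$P_{bl}P_{lu}=P_{br}P_{ru}=0$, so the claim is
$\beta P_{bl}+\alpha P_{lu}=\alpha P_{br}+\beta P_{ru}$. Applied to $(z_l,1)$ it
reads $\alpha\frac{z_l-z_b}{z_r-z_b}=\beta\frac{z_l-z_u}{z_r-z_u}$, which is
\eqref{eq:cr}. By symmetry it also holds on $(z_r,1)$.

We may therefore set $\phi_u=L_{lu}^{-1}\phi_l=L_{ru}^{-1}\phi_r$. Then
$\phi_l-\phi_u\in z_l$ and $\phi_r-\phi_u\in z_r$. Hence
$\phi_u=P_{rl}\phi_l+P_{lr}\phi_r$, which is a polynomial.

Let $v'$ be a lower neighbour of $v$, and let $d,d'$ span $z_v,z_{v'}$. If
$\phi_v=fd+gd'$, then $\phi_{v'}=(1-\lambda\xi)gd'+fd$. The weight at $v'$ is
$\max(2\deg g+2,\,2\deg f+1)$, one more than at $v$.

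So the weight on row $0$ is a constant $n'$ with $1\le n'\le n$, and the weight on
row $n'$ is $0$. There $\phi_v$ is a constant vector spanning $z_v$, and it equals
$\phi(0)$. Row $n'$ is thus constant, and the hypothesis on $T$ forces $n'=n$.
\end{proof}

The map $z$ is \emph{$m$-closed} if $\tilde z_{t+2m,k}=\tilde z_{t,k}$ and the
labels have period $m$. Suppose also that $\tilde z_0$ is identically $0$. Put
$\eta_\ell=1/\tilde z_{2\ell+1,1}$. The two edges that join
$\tilde z_{2\ell+1,1}$ to row $0$ have labels $\alpha_\ell$ on the left and
$\beta'_\ell:=\beta_{-\ell-1}$ on the right. With $\ell$ running over $\Z/m\Z$, let
\begin{equation}\label{eq:SM}
S=\sum_\ell(\alpha_\ell-\beta'_\ell),\qquad
M=\sum_\ell(\alpha_\ell-\beta'_\ell)\,\eta_\ell .
\end{equation}

\begin{theorem}\label{thm:cr}
Let $z$ be $m$-closed with $\tilde z_0$ identically $0$. Choose $n$ in one of the
following ways:
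\begin{enumerate}
\item[(i)] $n=2m-1$, with no further hypothesis;
\item[(ii)] $n=2m-2$, if $\prod_\ell\alpha_\ell=\prod_\ell\beta'_\ell$;
\item[(iii)] $n=2m-3$, if all $\alpha_\ell=-1$, all $\beta_\ell=1$, $m$ is even and
$\sum_\ell(-1)^\ell\eta_\ell=0$;
\item[(iv)] $n=m$, if $\alpha_\ell=\beta'_\ell$ for all $\ell$.
\end{enumerate}
If $T$ can be applied $n-1$ times, then $\tilde z_n$ is constant. Its value is
$S/M$ unless $S=M=0$, and this exception does not occur in case (i).
\end{theorem}

\begin{proof}
At the vertex $\tilde z_{2\ell+1,1}$ try $\phi=f\,(1,\eta_\ell)+g_\ell\,(0,1)$,
with polynomials $f$ and $g_\ell$, $\ell\in\Z/m\Z$, not all zero. Its images at
the left and right neighbours in row $0$ are
\[
\bigl(f,\ f\eta_\ell+(1-\lambda\alpha_\ell)g_\ell\bigr)
\quad\text{and}\quad
\bigl(f,\ f\eta_\ell+(1-\lambda\beta'_\ell)g_\ell\bigr).
\]
So we obtain a wave function exactly when, for all $\ell$,
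\begin{equation}\label{eq:R}
R_\ell:=(\eta_\ell-\eta_{\ell+1})f+(1-\lambda\beta'_\ell)g_\ell
-(1-\lambda\alpha_{\ell+1})g_{\ell+1}=0 .
\end{equation}
These are homogeneous linear equations in the coefficients of $f$ and the
$g_\ell$. One of the equations $R_\ell(0)=0$ is always redundant, because
\begin{equation}\label{eq:sum}
\sum_\ell R_\ell=\lambda\sum_\ell(\alpha_\ell-\beta'_\ell)g_\ell .
\end{equation}
By Lemma~\ref{lem:wave}, row $n$ is constant once we find a nonzero solution of
weight at most $n$ on row $0$, that is, at most $n-1$ on row $1$.

(i) Take $\deg f\le m-1$ and $\deg g_\ell\le m-2$. There are $m^2$ unknowns and at
most $m^2-1$ independent equations.

(ii) Take all degrees at most $m-2$, which gives $m^2-1$ unknowns. The
coefficients of $\lambda^{m-1}$ in \eqref{eq:R} form a system in the top
coefficients of the $g_\ell$, of determinant
$\pm(\prod\alpha_\ell-\prod\beta'_\ell)=0$. So at most $m^2-2$ equations are
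independent.

(iii) For $m=2$ the conclusion is the hypothesis. For $m\ge4$ take
$\deg f\le m-2$ and $\deg g_\ell\le m-3$, which gives $m^2-m-1$ unknowns. The
coefficient of $\lambda^{m-2}$ in $\sum(-1)^\ell R_\ell$ vanishes identically. So
at most $m^2-m-2$ equations are independent.

(iv) Take polynomials $f,h$ with $2\deg f+1\le m$ and $2\deg h\le m$, which gives
$m+1$ unknowns. Impose the $m$ conditions $h=\eta_\ell f$ at
$\lambda=1/\alpha_\ell$, and set $g_\ell=(h-\eta_\ell f)/(1-\lambda\alpha_\ell)$.
Then $\phi=(f,h)$ on all of row $0$, with weight at most $m$.

To find the value, write $\phi(0)=(f_0,h_0)$, so that
$g_\ell(0)=h_0-f_0\eta_\ell$. The coefficient of $\lambda$ in \eqref{eq:sum} is
then $h_0S-f_0M$. It vanishes, so $f_0/h_0=S/M$ unless $S=M=0$. Finally, if
$S=M=0$, this coefficient vanishes as soon as all $R_\ell(0)$ do. In case (i) a
second equation is then redundant, and we may require $\deg f\le m-2$. The weight
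on row $0$ becomes less than $2m-1$, which Lemma~\ref{lem:wave} forbids.
\end{proof}

\section{Discrete holomorphic functions and orthogonal circle patterns}

A \emph{discrete holomorphic function} is an integrable cross-ratio map with all
$\alpha_i=-1$ and all $\beta_j=1$. The map $w_{i,j}=z_{i,j+1}$ is a B\"acklund
partner with $\gamma=1$. Indeed, on $\alpha$-edges the condition is \eqref{eq:cr},
and on $\beta$-edges it is the identity $\cro(p,q,r,q)=1$. So \eqref{eq:backlund}
gives the solution of dSKP. Cases (i)--(iii) of Theorem~\ref{thm:cr}, with $S=-2m$
and $M=-2\sum\eta_\ell$, read as follows.

\begin{corollary}\label{cor:dhol}
Let $z$ be an $m$-closed discrete holomorphic function with $\tilde z_0$
identically $0$. Let $n=2m-1$ if $m$ is odd and $n=2m-2$ if $m$ is even; if $m$ is
even and $\sum(-1)^\ell\eta_\ell=0$, let $n=2m-3$ instead. If $T$ can be applied
$n-1$ times, then $\tilde z_n$ is constant, equal to the harmonic mean of
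$\tilde z_1$.
\end{corollary}

Put $\ph(\zeta)=\zeta/\bar\zeta$. If two circles with centres $c,c'$ meet at $p$
and $q$, then $q$ is the mirror image of $p$ in the line $cc'$. Hence
$\frac{q-c}{q-c'}$ is the conjugate of $\frac{p-c}{p-c'}$, and
\begin{equation}\label{eq:kite}
\cro(p,c,q,c')=\ph(p-c)/\ph(p-c').
\end{equation}
In an \emph{orthogonal circle pattern}, adjacent circles meet at right angles, so
this cross-ratio is $-1$. The points $p_{i,j}=\tilde z_{2i,2j}$ and the centres
$\tilde z_{2i+1,2j+1}$ thus form a discrete holomorphic function. Equivalently,
\begin{equation}\label{eq:harm}
\frac2{q-p}=\frac1{c-p}+\frac1{c'-p}.
\end{equation}
The alternating sum of \eqref{eq:harm} over the four squares at $p$ shows that the
points form a P-net, as in \cite{BP}. The same argument applies to the centres. So
$x(i,j,k)=p_{i,k}$ solves dSKP.

\begin{corollary}\label{cor:ocp}
Take an $m$-closed orthogonal circle pattern whose row $(p_{i,0})_i$ is
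identically $0$, and suppose the P-net step can be applied $m-2$ times. Then every
$p_{i,m-1}$ equals the harmonic mean of the $p_{\ell,1}$, which is also that of
the first row of centres.
\end{corollary}

\begin{proof}
By \eqref{eq:kite}, $\ph(\eta_\ell)=-\ph(\eta_{\ell-1})$, so $m$ is even. By
\eqref{eq:harm}, $2/p_{\ell,1}=\eta_{\ell-1}+\eta_\ell$. Hence the two means
agree, and $\sum(-1)^\ell/p_{\ell,1}=0$. Now apply Theorem~\ref{thm:pnet}.
\end{proof}

\section{Polygon recutting}

Place the vertices of a polygon in $\C$ alternately in rows $\tilde z_0$ and
$\tilde z_1$. \emph{Recutting} defines $z_u$ as the mirror image of $z_b$ in the
perpendicular bisector of $[z_l,z_r]$. This reflection exchanges $z_l$ and $z_r$.
So opposite edges of each square have equal length, and
$\frac{z_u-z_l}{z_u-z_r}$ is the conjugate of $\frac{z_b-z_r}{z_b-z_l}$. It follows
that \eqref{eq:cr} holds with the squared edge lengths as labels. With any
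B\"acklund partner, \eqref{eq:backlund} gives the solution of dSKP.

\begin{corollary}\label{cor:recut}
If $z$ is $m$-closed, $\tilde z_0$ is identically $0$, and recutting can be
applied $m-1$ times, then $\tilde z_m$ is constant.
\end{corollary}

\begin{proof}
We have $\alpha_\ell=\beta'_\ell=|\tilde z_{2\ell+1,1}|^2$, so
Theorem~\ref{thm:cr}(iv) applies.
\end{proof}

\begin{remark}
The proof also gives the position, which in \cite{II} is the subject of a
conjecture. It is $f(0)/h(0)$, where $f/h$ is the rational interpolant, with
$\deg f\le(m-1)/2$ and $\deg h\le m/2$, that takes the value $y$ at
$\lambda=|y|^{-2}$ for each entry $y$ of $\tilde z_1$. We do not compare this with
the conjectured closed formula.
\end{remark}

\section{Circle intersection dynamics}

\subsection{Definitions and explicit solution}

The data are points $v_i\in\C$, together with circles through
$v_{i-1},v_i,v_{i+1}$ whose centres we call $c_i$. A move at $i$ replaces $v_i$ by
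the second intersection point of the circles $i-1$ and $i+1$, and updates circle
$i$. The dynamics $T$ moves all even indices, then all odd ones, and so on. Each
move involves four points and the four circles through three of them. As part of
the genericity assumption, these points are distinct, and so are these circles.

Set $(\tilde z_{i,0},\tilde w_{i,0})=(v_i,c_i)$ for even $i$ and
$(\tilde z_{i,1},\tilde w_{i,1})=(c_i,v_i)$ for odd $i$. Record the successive
updates in the same way in rows $2,3,\dots$, and place $z$ and $w$ on the two
floors of $\Z^2\times\{0,1\}$. Each move then fills a cube, in which every centre
is adjacent to the three points of its circle. The next lemma says that this is an
integrable circle pattern in the sense of \cite{BMS}.

\begin{lemma}
The maps $z,w$ form a B\"acklund pair with $\gamma=1$. In particular,
\eqref{eq:backlund} solves dSKP.
\end{lemma}

\begin{proof}
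For $p,q,r$ on a circle with centre $c$ and radius $\varrho$, we have
$\ph(p-q)=-(p-c)(q-c)/\varrho^2$. Hence $\ph(p-c)=-\ph(p-q)\ph(p-r)/\ph(q-r)$.
Take a face $(p,c,q,c')$ of a cube, and let $r,r'$ be the third points adjacent to
$c,c'$. Then \eqref{eq:kite} gives
\[
\cro(p,c,q,c')=\frac{\ph\bigl((p-r)(q-r')\bigr)}{\ph\bigl((p-r')(q-r)\bigr)} .
\]
Label each direction of the cube by $1/\ph(\delta\delta')$, where $\delta,\delta'$
are the differences of the points on the two faces perpendicular to it. By the
last formula, the cross-ratio of every face is the quotient of its two labels.
Rescale the labels so that the direction joining the floors has label $1$. The
other two labels are then cross-ratios of side faces, so they agree between
adjacent cubes.
\end{proof}

\subsection{Singularities}

\begin{theorem}\label{thm:cid}
Let $m\ge3$, let $v$ and $c$ have period $2m$, and let all $v_{2\ell}$ coincide.
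\begin{enumerate}
\item[(i)] If all $c_{2\ell}$ coincide too and $T$ can be applied $m-1$ times, then
$\tilde z_m$ and $\tilde w_m$ are constant.
\item[(ii)] If $T$ can be applied $2m-4$ times, then the row of points
$\tilde w_{2m-3}$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Translate so that $v_{2\ell}=0$. By \eqref{eq:kite},
$\alpha_\ell=\ph(c_{2\ell+1})/\ph(c_{2\ell})$ and
$\beta'_\ell=\ph(c_{2\ell+1})/\ph(c_{2\ell+2})$. In case (i) these labels are
equal, and Theorem~\ref{thm:cr}(iv) applies to $z$ and to $w-c_0$.

In case (ii) we still have $\prod\alpha_\ell=\prod\beta'_\ell$. No label equals
$1$, since each side face has four distinct vertices, so each $L_{v'v}(1)$ is
invertible. It maps the line $w_v$ to the line $w_{v'}$: in a chart with $z_v=0$
and $z_{v'}=\infty$, the B\"acklund condition reads $w_{v'}=(1-\xi)w_v$. Hence the
vectors $(1,1/c_{2\ell})$ on row $0$ give a nonzero solution $\sigma\in\C^{m+1}$
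of the equations \eqref{eq:R} at $\lambda=1$.

Return to the count in Theorem~\ref{thm:cr}(ii). As $m\ge3$, we can express
$R_\ell=0$ by the vanishing of its coefficient of $\lambda^{m-1}$ and of its values
at $m-1$ points that include $0$ and $1$. Replace the $m$ equations $R_\ell(1)=0$
by the $m$ linear conditions that $(f,g_0,\dots,g_{m-1})(1)$ be a multiple of
$\sigma$. These imply the equations they replace, and the count is unchanged.

We get a wave function of weight at most $2m-2$ on row $0$, with
$\phi_v(1)\in w_v$ on row $0$ and hence everywhere. On row $2m-3$ the weight is at
most $1$, so $\phi_v$ is a nonzero constant vector. Thus
$\phi(0)=\phi_v(1)$ spans $w_v$ at every vertex of that row.
\end{proof}

\section{The pentagram map and its corrugated versions}

\subsection{Definitions and explicit solution}

We use the following form of Menelaus' theorem. A \emph{projection} $\pi$ is a
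quotient of two linear forms on a projective space, for example an affine
coordinate.

\begin{lemma}\label{lem:menelaus}
In a projective space, let $u$ be the intersection of two distinct lines $l_+l_-$
and $r_+r_-$, and let $b$ lie on both lines $l_+r_+$ and $l_-r_-$. If $\pi$ is
defined at these six points and $\pi(l_\pm)\ne\pi(r_\pm)$, then their images
satisfy \eqref{eq:theta}.
\end{lemma}

\begin{proof}
Assume the images finite, and lift the points so that the denominator of $\pi$
equals $1$. Then $b=\theta_\pm l_\pm+(1-\theta_\pm)r_\pm$, with $\theta_\pm$
computed from the images. The vector $\theta_+l_+-\theta_-l_-$ thus lies in the
span of $r_+,r_-$ as well, so it equals $(\theta_+-\theta_-)u$. Now apply the
numerator of $\pi$.
\end{proof}

Let $N\ge2$. A polygon $v$ in $\RP^N$ is \emph{corrugated} if
$v_i,v_{i+1},v_{i+N},v_{i+N+1}$ are coplanar for all $i$. Define
$T(v)_i=v_{i-1}v_{i+N-1}\cap v_iv_{i+N}$. The case $N=2$ is the pentagram map. The
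diagonal $v_iv_{i+N}$ contains $T(v)_i$ and $T(v)_{i+1}$, so $T(v)$ is corrugated
too. For $s\equiv t\equiv k$ put
\begin{equation}\label{eq:pent}
X^k_{s,t}=T^k(v)_{(Nt-s-(N-1)k)/2}.
\end{equation}
The line through the two points $X^k_{s,t\pm1}$ contains both points
$X^{k+1}_{s\pm1,t}$. Every octahedron therefore has the incidences of
Lemma~\ref{lem:menelaus}, and $x=\pi(X)$ solves dSKP.

\subsection{Singularities}

\begin{theorem}\label{thm:pent}
Let $v$ be a closed polygon in $\R^N$ with $mN$ vertices.
\begin{enumerate}
\item[(i)] Suppose each side $v_iv_{i+1}$ is parallel to the coordinate axis number
$i\bmod N$. If $T^{m-1}(v)$ exists, then all its vertices equal the centre of mass
of $v$.
\item[(ii)] Suppose $N=2$, $m\ge3$, and the sides $v_{2i}v_{2i+1}$ are horizontal.
Then $T^{2m-3}(v)$ does not exist.
\end{enumerate}
\end{theorem}

For $m=2$ the singularity in (ii) takes a trivial form, since $T$ collapses any
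quadrilateral to a point.

\begin{proof}
In each case the polygons form a vector space, stable under $i\mapsto i+N$. The
existence of a given iterate is a Zariski open condition on this space, and the
conclusion of (i) is closed. So we may take $v$ generic. An equality $y_i=y_{i+1}$
in an iterate $y$ would then hold identically. It would give
$y_{i+N}=y_{i+N+1}$ and make two consecutive diagonals coincide. So whenever
$T(y)$ exists, $y_i$ differs from $y_{i+1}$ and from $y_{i+N}$.

Let $T^{-1}(v)_i$ be a common point of the lines $v_{i-N}v_{i-N+1}$ and
$v_iv_{i+1}$, taken at infinity when they are parallel. Use \eqref{eq:pent} with
$T^{-1}(v)$ in place of $v$, and let $\pi$ be a generic linear form on $\R^N$. We
get an $m$-periodic solution $x$. Its layer $k$ comes from $T^{k-1}(v)$, and for
$k\geq1$ it is regular if $T^k(v)$ exists. Each column lists the vertices in one
residue class modulo $N$.

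(i) Layer $0$ is identically $\infty$. Since $v$ is closed, the sides parallel to
any one axis sum to zero. So all residue classes of vertices have the same mean,
namely the centre of mass. Apply Theorem~\ref{thm:devron}(ii).

(ii) Suppose $T^{2m-3}(v)$ exists. Every second column of layer $0$ equals
$\infty$. By Theorem~\ref{thm:devron}(i) with $k=2m-2$, every second vertex of
$T^{2m-3}(v)$ is one and the same point $P$. Each short diagonal of $T^{2m-4}(v)$
contains two consecutive vertices of $T^{2m-3}(v)$, so it passes through $P$.
Hence all of layer $2m-2$ is constant. Now apply Theorem~\ref{thm:devron}(i)
downwards from this layer. It shows that layer $m-2\ge1$ has constant columns,
which contradicts its regularity.
\end{proof}

\section{The short diagonal hyperplane map}\label{sec:short}

\subsection{Definitions and explicit solution}

Let $v$ be a polygon in $\RP^3$; as usual, no four consecutive vertices are
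coplanar. Define $T(v)_i$ as the intersection of the line $v_{i-1}v_{i+1}$ with the
plane $v_{i-2}v_iv_{i+2}$. A \emph{companion} \cite{GP} is a polygon $c$ such
that, for all $i$, $c_i$ lies on $v_{i-1}v_{i+1}$ and the four points
$c_{i\pm1},v_{i\pm1}$ are coplanar. It evolves by
$T(c)_i=c_{i-1}c_{i+1}\cap T(v)_{i-1}T(v)_{i+1}$.

The line $c_{i-1}c_{i+1}$ lies in the plane $v_{i-2}v_iv_{i+2}$ and meets
$v_{i-1}v_{i+1}$, so it contains $T(v)_i$. The points
$T(v)_{i\pm1},T(c)_{i\pm1}$ thus lie in the plane $c_{i-2}c_ic_{i+2}$, and $T(c)$
is a companion of $T(v)$. Put $y^{2k}=T^k(v)$ and $y^{2k+1}=T^k(c)$. We have shown
that the line $y^n_{i-1}y^n_{i+1}$ always contains $y^{n+1}_i$ and $y^{n+2}_i$.
Define
\[
x^k_{s,t}=\begin{cases}\pi(y^{k+1}_{t-q})&\text{if }s-k=4q,\\
\pi(y^{k}_{t-q})&\text{if }s-k=4q+2.\end{cases}
\]
On an octahedron whose centre has $s-k=4q+1$, Lemma~\ref{lem:menelaus} applies to
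$b=y^{k-1}_i$, $r_\pm=y^k_{i\pm1}$, $l_\pm=y^{k+1}_{i\pm1}$ and $u=y^{k+2}_i$,
where $i=t-q$. If $s-k=4q+3$, then $b=l_-$ and $u=r_+$, so two rows of
\eqref{eq:inv} agree. Thus $x$ solves dSKP.

\subsection{Singularities}

\begin{theorem}\label{thm:short}
Let $m\ge3$ and let $v$ have period $2m$. Suppose the planes $v_{i-1}v_iv_{i+1}$
with $i$ even have a common point, and so do those with $i$ odd. If $T^{m-3}(v)$
exists, then its even vertices are coplanar, and so are its odd vertices.
\end{theorem}

\begin{proof}
Three points are always coplanar, so let $m\ge4$. Lift $v$ periodically to
$\R^4$. Five consecutive vertices satisfy a linear relation, unique up to scale.
Write these relations as $Av=Bv$, with $2m\times2m$ matrices $A,B$ whose rows $i$
are supported on $\{i\pm1\}$ and on $\{i,i\pm2\}$ respectively. Then $v'=Av=Bv$
lifts $T(v)$. The outer coefficients of each relation are nonzero, so
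$\ker(A-B)$ has dimension $4$. It consists of the sequences $\ell(v)$, with $\ell$
a linear form on $\R^4$.

If $T(v')$ exists, its matrices satisfy $A'B=B'A$. Indeed, one row of this
identity is four equations in five unknowns. A nonzero solution, applied to $v$,
gives the relation among five consecutive vertices of $v'$.

Fix a parity $\epsilon$. Say that $\psi\in\R^{2m}[\lambda]$ has \emph{type}
$\epsilon$ if its coefficient of $\lambda^n$ is supported on the indices
$i\equiv n+\epsilon$. Suppose that
\begin{equation}\label{eq:pencil}
A\psi=\lambda B\psi,\qquad \psi\text{ has type }\epsilon,\qquad
\psi(1)=\ell(v)\text{ with }\ell\ne0 .
\end{equation}
Then $\psi'=B\psi=A\psi/\lambda$ has type $\epsilon$ and smaller degree, and
$\psi'(1)=\ell(v')$. If $T(v')$ exists, then also $A'\psi'=\lambda B'\psi'$. So if
$\deg\psi\le m-3$, after $m-3$ steps we reach a polynomial that is constant in
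$\lambda$. This means that $\ell$ vanishes at all vertices of $T^{m-3}(v)$ with
$i\not\equiv\epsilon$, as required.

It remains to find such a $\psi$. Let $i$ run over one parity class, and let $P$
lift the point common to the planes $v_iv_{i+1}v_{i+2}$. Expand $P$ in
$v_{i-2},v_{i-1},v_i$ and in $v_i,v_{i+1},v_{i+2}$. The difference of the two
expansions is a multiple $\kappa_i$ of row $i$ of $A-B$. It is zero only if $P$ is
proportional to $v_i$, which cannot hold for both $i$ and $i+2$. These differences
sum to zero. So we have a row vector $\kappa\ne0$, supported on that parity class,
with $\kappa A=\kappa B$. The two sides have disjoint supports, hence both vanish.
Doing this for both classes shows that $A$ and $B$ take values in $H_0\oplus H_1$,
where $H_0$ and $H_1$ have dimension $m-1$ and are supported on the even and the
odd indices.

The polynomials $\psi$ of type $\epsilon$ and degree at most $m-3$ form a space of
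dimension $m(m-2)$. The polynomial $\chi=(A-\lambda B)\psi$ has $m-1$
coefficients, which lie alternately in $H_0$ and $H_1$. Moreover $\chi(1)$ lies in
the image of $A-B$, which has codimension $2$ in $H_0\oplus H_1$. So $\chi$ ranges
in a space of dimension $(m-1)^2-2=m(m-2)-1$, and some $\psi\ne0$ has $\chi=0$.
Choose one of least degree. If $\psi(1)=0$, then $\psi(-1)=0$ by the type
condition, and we could divide by $1-\lambda^2$. Hence $\psi(1)$ is a nonzero
element of $\ker(A-B)$, and \eqref{eq:pencil} holds.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{AdTM-II}
\small
\bibitem[AI]{AI} Q.~Aboud, A.~Izosimov, The limit point of the pentagram map and
infinitesimal monodromy, arXiv:2006.07413.
\bibitem[Aff21]{Aff21} N.~C. Affolter, Miquel dynamics, Clifford lattices and the
dimer model, \emph{Lett. Math. Phys.} 111 (2021).
\bibitem[Aff23]{Aff23} N.~C. Affolter, Discrete differential geometry and cluster
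algebras via TCD maps, arXiv:2305.02212.
\bibitem[AdTM-I]{I} N.~C. Affolter, B.~de Tili\`ere, P.~Melotti, The Schwarzian
octahedron recurrence (dSKP equation) I: explicit solutions, arXiv:2208.00239.
\bibitem[AdTM-II]{II} N.~C. Affolter, B.~de Tili\`ere, P.~Melotti, The Schwarzian
octahedron recurrence (dSKP equation) II: geometric systems, arXiv:2208.00244.
\bibitem[AF]{AF} N.~C. Affolter, A.~Y. Fairley, Discrete Koenigs nets and finite
Laplace sequences, arXiv:2508.02851.
\bibitem[BMS]{BMS} A.~I. Bobenko, C.~Mercat, Yu.~B. Suris, Linear and nonlinear
theories of discrete analytic functions. Integrable structure and isomonodromic
Green's function, \emph{J. Reine Angew. Math.} 583 (2005).
\bibitem[BP]{BP} A.~I. Bobenko, U.~Pinkall, Discretization of surfaces and
integrable systems, in \emph{Discrete Integrable Geometry and Physics}, Clarendon
Press, 1999.
\bibitem[Dol]{Dol} A.~Doliwa, Geometric discretisation of the Toda system,
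\emph{Phys. Lett. A} 234 (1997).
\bibitem[Gli]{Gli} M.~Glick, The Devron property, arXiv:1312.6881.
\bibitem[GP]{GP} M.~Glick, P.~Pylyavskyy, Y-meshes and generalized pentagram maps,
\emph{Proc. London Math. Soc.} 112 (2016).
\bibitem[Izo]{Izo} A.~Izosimov, Pentagram maps and refactorization in Poisson-Lie
groups, arXiv:1803.00726.
\bibitem[Kas]{Kas} P.~W. Kasteleyn, Graph theory and crystal physics, in
\emph{Graph Theory and Theoretical Physics}, Academic Press, 1967.
\bibitem[KLRR]{KLRR} R.~Kenyon, W.~Y. Lam, S.~Ramassamy, M.~Russkikh, Dimers and
circle patterns, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022).
\bibitem[KS]{KS} B.~G. Konopelchenko, W.~K. Schief, Menelaus' theorem, Clifford
configurations and inversive geometry of the Schwarzian KP hierarchy,
arXiv:nlin/0105023.
\bibitem[NC]{NC} F.~Nijhoff, H.~Capel, The discrete Korteweg--de Vries equation,
\emph{Acta Appl. Math.} 39 (1995).
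\bibitem[Sch]{Sch} R.~E. Schwartz, Desargues theorem, dynamics, and hyperplane
arrangements, \emph{Geom. Dedicata} 87 (2001).
\bibitem[Sti]{Sti} J.-B. Stiegler, Collapsing in polygonal dynamics,
arXiv:2507.16432.
\bibitem[Yao]{Yao} Z.~Yao, Glick's conjecture on the point of collapse of
axis-aligned polygons under the pentagram maps, arXiv:1410.7806.
\end{thebibliography}

\end{document}
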